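\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
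\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quandle homology, group homology and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugation turns a group, or any union of its conjugacy classes, into a quandle. We determine the homology of these quandles in all degrees for stable groups. If $G$ is the infinite symmetric group, or the infinite general linear group of an arbitrary ring, then the rack space of $\Conj(G)$ has the homology of $\Omega\Sigma^2F_+$ for an explicit space $F$. This is an analogue for groups of the Loday--Cuvier theorem on the Leibniz homology of matrices. In explicit stable ranges, the $i$-th homology of the quandle of transpositions is an elementary abelian 2-group whose rank is the $(i-1)$-th Fibonacci number, and the quandle of non-separating curves on a closed surface has the homology of $S^1\times\Omega\Sigma^2BO(2)$. The same method describes the homology of every quandle of finite type away from its type, and finds exactly which primes occur in the homology of a finite connected quandle.
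\end{abstract}
\maketitle

\section{Introduction}

Quandles were introduced by Joyce \cite{Joyce} and Matveev \cite{Matveev}. Their axioms express both the laws of conjugation in a group and the Reidemeister moves. Fenn, Rourke and Sanderson \cite{FRS1,FRS2} attached to a quandle $X$ its rack space $BX$. The homology $\Ho^R_*(X)$ of this space has a direct summand $\Ho^Q_*(X)$, the quandle homology, and the dual cocycles give invariants of knots and knotted surfaces \cite{CJKLS}.
\par

For finite $X$, Etingof and Gra\~na \cite{EG} found the Betti numbers and showed that every torsion prime divides the order of the inner automorphism group. Saki and Faghihi \cite{SF} proved that this order annihilates the torsion when $X$ is connected, as conjectured by Przytycki and Yang \cite{PY}. Computations in all degrees are rare. Niebrzydowski and Przytycki \cite{NP} conjectured that the homology of a dihedral quandle of odd prime order is governed by a delayed Fibonacci sequence, and Clauwens \cite{Clauwens} and Nosaka \cite{NosakaPrime} proved it. Recently Nosaka \cite{NosakaModel} realised the rack space of a connected quandle as a homotopy fibre, and computed the homology of the finite connected regular cyclic Alexander quandles and of the tetrahedral quandle. For a finite connected quandle, and a prime not dividing the order of a point stabiliser, he also compared the rack space with a James construction \cite{NosakaIK}.
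\par

Much less is known for conjugacy classes in large groups, where the stabilisers are large as well. Carter asked for the homology of the symmetric group with the operation $x*y=y^{-m}xy^m$ \cite[Section 5]{Ohtsuki}. Lebed \cite{Lebed} computed it in degree two for $m=1$, and Maassarani \cite{Maassarani} treated the second homology for further finite groups. Ramos \cite{Ramos} used representation stability to study the homology of classes in symmetric and finite linear groups as the rank grows. The homology of the Dehn quandle of a surface has been studied in low degrees by Zablow \cite{Zablow} and Nosaka \cite{NosakaCentral}. Bardakov and Singh \cite{BS} constructed a homomorphism $\Gamma$ from the second cohomology of a group $G$ to that of its conjugation quandle $\Conj(G)$, and a similar one for core quandles, and asked for their kernels and images.
\par

There is also a motivation from $K$-theory. For a unital algebra $A$ in characteristic zero, Loday \cite{LodayBook} and Cuvier \cite{Cuvier} proved that the Leibniz homology of $\mathfrak{gl}(A)$ is the tensor algebra on the shifted Hochschild homology of $A$. Loday \cite{LodayK} predicted a counterpart for groups. Covez \cite{Covez} showed that the rack homology of $\GL(A)$ has the predicted bialgebra structure. As far as we know, its generators have not been identified.
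\par

Our aim is to pass from group homology to the homology of these quandles in every degree. The main result, Theorem \ref{stable-theorem}, applies to stable groups $G$ such as $\GL(A)$ for any ring $A$. It gives an explicit space $F$, the classifying space of a category of automorphisms modulo identity summands, and isomorphisms
\begin{equation}\label{intro-main}
\Ho^R_*(\Conj(G))\cong \Ho_*(\Omega\Sigma^2F_+),\qquad \Ho^Q_*(\Conj(G))\cong \Ho_*(S^1\times\Omega\Sigma^2F).
\end{equation}
Here $F_+$ is $F$ with a disjoint base point. Over a field, the rack homology is therefore the tensor algebra on $\Ho_{*-1}(F)$.
\par

We now describe the contents in order. Section \ref{sec-prelim} fixes the notation. Section \ref{sec-comparison} compares quandle homology and group homology with arbitrary coefficients. We deduce that a prime $p$ is absent from the torsion in the homology of a finite connected quandle exactly when a point stabiliser controls $p$-fusion in the inner automorphism group (Theorem \ref{primes}). Section \ref{sec-james} gives a criterion for formulas like \eqref{intro-main} to hold in a range of degrees (Theorem \ref{recognition}), and Section \ref{sec-stable} verifies it for stable groups. Section \ref{sec-examples} solves the stable form of Carter's problem (Theorem \ref{symmetric}). For the quandle $T_n$ of transpositions of $n$ letters, and the Fibonacci numbers $f_1=f_2=1$, $f_3=2,\dots$, we obtain
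$$\Ho^Q_i(T_n)\cong(\ZZ/2)^{f_{i-1}}\qquad (i\ge 2,\ n\ge 2i+2).$$
For the Dehn quandle $D_g$ of non-separating curves on a closed surface of genus $g$, Theorem \ref{dehn} gives
$$\Ho^Q_i(D_g)\cong \Ho_i\big(S^1\times\Omega\Sigma^2BO(2)\big)\qquad (3i\le 2g-1).$$
Section \ref{sec-type} needs no stability. It proves formulas of the same shape for every quandle of finite type, once the type is inverted (Theorem \ref{tame}). This removes Nosaka's hypotheses of finiteness, connectedness and invertible stabiliser order, and covers the core quandle of every group at every odd prime. Lastly, Section \ref{sec-gamma} finds the kernel and image of $\Gamma$, and extends the answer to all degrees for stable groups.
\medskip

\section{Preliminaries on quandles and rack spaces}\label{sec-prelim}

A \emph{quandle} is a non-empty set $X$ with an operation $*$ such that $x*x=x$ and each map $S_y\colon x\mapsto x*y$ is an automorphism of $(X,*)$. The maps $S_y$ generate the group $\Inn(X)$, and $X$ is \emph{connected} if this group is transitive. A group $G$ gives the quandles $\Conj_m(G)$, with $x*y=y^{-m}xy^m$, and $\Core(G)$, with $x*y=yx^{-1}y$. We write $\Conj$ for $\Conj_1$.
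\par

An \emph{augmentation} of $X$ is a right action of a group $G$ on $X$ together with a map $\eps\colon X\to G$ such that
$$\eps(xg)=g^{-1}\eps(x)g,\qquad x*y=x\,\eps(y).$$
\emph{We always require that $\eps(X)$ generate $G$.} One can take $G=\Inn(X)$ and $\eps(y)=S_y$. From now on $X$ is a quandle with a chosen augmentation.
\par

For a right $\ZZ G$-module $M$ and $n\ge0$, put $C^R_n(X;M)=M\otimes\ZZ[X^n]$, with
\begin{multline*}
\partial(u;x_1,\dots,x_n)=\sum_{i=1}^n(-1)^i\big((u;x_1,\dots,\widehat{x_i},\dots,x_n)\\
-(u\,\eps(x_i);x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_n)\big).
\end{multline*}
Dividing by the terms with $x_i=x_{i+1}$ for some $i$ gives $C^Q_*(X;M)$. The letter $W$ stands for $R$ or $Q$, and the homology is written $\Ho^W_*(X;M)$. We omit $M$ when $M=\ZZ$; in this case $\partial_1=0$ and $\Ho^W_0(X)=\ZZ$. If $M$ is a chain complex of modules, we use the total complex, and $\Ho_*(G;M)$ denotes hyperhomology. All complexes are non-negatively graded, and $C[1]$ is $C$ shifted up by one degree.
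\par

For $0\le r\le\infty$, a chain map or a map of spaces is an \emph{$r$-equivalence} if it is bijective on homology in degrees below $r$ and surjective in degree $r$. Equivalently, its relative homology vanishes in degrees at most $r$. Spaces are compactly generated and of CW homotopy type.
\par

Let $Z$ be a right $G$-space. The space $B(Z;X)$ consists of points $(z;w)$, where $z\in Z$ and $w=(t_1,x_1,\dots,t_n,x_n)$ with $t_i\in[0,1]$ and $x_i\in X$, subject to two rules. If $t_j=0$, the pair $(t_j,x_j)$ may be deleted. If $t_j=1$, it may be deleted after applying $\eps(x_j)$ to $z,x_1,\dots,x_{j-1}$. When $Z$ is a point this is the rack space $BX$. In general $B(Z;X)=Z\times_GB(G;X)$ is a bundle over $BX$ with fibre $Z$. The cellular complex of the free $G$-complex $B(G;X)$ is $C^R_*(X;\ZZ G)$, so there is a natural isomorphism
\begin{equation}\label{bundle-homology}
\Ho_*\big(B(Z;X)\big)\cong \Ho^R_*\big(X;C_*(Z)\big).
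\end{equation}
With $S^1=[0,1]/\{0,1\}$, define
$$a\colon S^1\times B(X;X)\to BX,\qquad a\big(t,(x;w)\big)=(t,x,w).$$
Counting cells shows, as in \cite{FRS2}, that $u\mapsto a_*([S^1]\times u)$ is an isomorphism
\begin{equation}\label{shift}
\Ho_n\big(B(X;X)\big)\cong \Ho_{n+1}(BX)\qquad(n\ge0).
\end{equation}

Let $EG$ be the realisation of the simplicial group $G^{\bullet+1}$. It is a contractible topological group containing $G$. Put $BG=G\backslash EG$ and $Z_{hG}=Z\times_GEG$. Thus $X_{hG}$ is the disjoint union of the classifying spaces of the stabilisers, one for each orbit. We write $\pi$ for both projections $Z_{hG}\to BG$ and $B(Z;X)\to BX$.
\par

Let $\gamma_x\colon[0,1]\to EG$ be the edge from $1$ to $\eps(x)$, so that $g^{-1}\gamma_x(t)g=\gamma_{xg}(t)$. Following \cite{Clauwens}, put $\gamma(w)=\gamma_{x_1}(t_1)\cdots\gamma_{x_n}(t_n)$. We obtain well-defined maps
\begin{align*}
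c&\colon BX\to BG, & c(w)&=G\gamma(w),\\
q&\colon B(X;X)\to X_{hG}, & q(x;w)&=[x,\gamma(w)],\\
\tau&\colon S^1\times X_{hG}\to BG, & \tau(t,[x,e])&=G\gamma_x(t)e,
\end{align*}
and they satisfy
\begin{equation}\label{identities}
\pi q=c\pi,\qquad ca=\tau(\id\times q).
\end{equation}
Finally, let $\widetilde X=X\times EG$ with the free action $(x,e)g=(xg,g^{-1}e)$. Its orbit space is $X_{hG}$. The map
$$s\colon B(X;X)\to B(\widetilde X;X),\qquad s(x;w)=\big((x,\gamma(w));w\big),$$
is a section of a bundle with contractible fibre. Hence it is a homotopy equivalence over $BX$.
\medskip

\section{Comparison of quandle homology and group homology}\label{sec-comparison}

The rack case of the first lemma was observed by Clauwens \cite{Clauwens}.

\begin{lemma}\label{trivial-action}
Let $P=C^W_*(X;\ZZ G)$, a complex of free left $\ZZ G$-modules. Then $\Ho_0(P)=\ZZ$, and $G$ acts trivially on $\Ho_*(P)$.
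\end{lemma}

\begin{proof}
The group $\Ho_0(P)$ is $\ZZ G$ modulo the elements $g-g\eps(x)$, so it is $\ZZ$. For $y\in X$ set
$$h(g;x_1,\dots,x_n)=(g;yg,x_1,\dots,x_n).$$
This map preserves degenerate terms. Since $g\eps(yg)=\eps(y)g$ and $(yg)*x=y\,g\eps(x)$, the map $\partial h+h\partial$ is left multiplication by $\eps(y)-1$. The elements $\eps(y)$ generate $G$.
\end{proof}

\begin{proposition}\label{comparison}
Let $M$ be a complex of right $\ZZ G$-modules with $\Ho_i(G;M)=0$ for $i<d$. Then $\Ho^W_i(X;M)=0$ for $i<d$, and $\Ho^W_d(X;M)\cong \Ho_d(G;M)$.
\end{proposition}

\begin{proof}
We have $C^W_*(X;M)=M\otimes_GP$. Since $P$ is free, we may replace $M$ by a quasi-isomorphic complex of free modules. The complex of coinvariants $M_G$ then consists of free abelian groups and computes $\Ho_*(G;M)$. Take homology of the double complex first in the direction of $P$. By Lemma \ref{trivial-action}, this gives a spectral sequence
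$$E^2_{i,j}=\Ho_i\big(M_G\otimes \Ho_j(P)\big)\ \Longrightarrow\ \Ho^W_{i+j}(X;M).$$
By the universal coefficient theorem, $E^2_{i,j}=0$ for $i<d$. The only term of total degree $d$ is $E^2_{d,0}=\Ho_d(G;M)$, and it survives.
\end{proof}

Let $I$ be the kernel of the map $\ZZ[X]\to\ZZ$ that adds coefficients. Let $L=\ZZ\oplus\ZZ[1]$ be the cellular complex of the circle. The next result rests on the doubling of the first entry used in \cite{LN,Clauwens}.

\begin{proposition}\label{splitting}
There is an isomorphism $C^Q_*(X)\cong L\oplus C^Q_*(X;I)[1]$.
\end{proposition}

\begin{proof}
Let $S=C^Q_*(X;\ZZ[X])$. The rule $(x_0;x_1,\dots,x_n)\mapsto(x_0,x_1,\dots,x_n)$ defines, up to sign, a surjective chain map $S[1]\to C^Q_{\ge1}(X)$. Its kernel is $D[1]$, where $D$ is spanned by the elements $(x_1;x_1,\dots,x_n)$ with $n\ge1$. Fix $x_0\in X$. The projection $S\to C^Q_*(X)$ has kernel $C^Q_*(X;I)$, and it maps the subcomplex $\ZZ x_0\oplus D$ isomorphically onto $C^Q_*(X)$. Therefore $S/D\cong\ZZ\oplus C^Q_*(X;I)$. It remains to add the summand $C_0^Q(X)=\ZZ$.
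\end{proof}

We can now identify the first non-zero homology group of a connected quandle. For $d=2$ the statement is close to the descriptions in \cite{EG,Eisermann}. When $H$ is finite of invertible order, it is due to Nosaka \cite{NosakaIK}. We write $\Ho_*(G,H)$ for the homology of the pair $(BG,BH)$.

\begin{theorem}\label{hurewicz}
Let $X$ be connected, $H\le G$ a point stabiliser, $k$ a commutative ring and $d\ge2$. Then $\Ho^Q_i(X;k)=0$ for $2\le i<d$ if and only if $\Ho_i(G,H;k)=0$ for $i<d$. In that case
$$\Ho^Q_d(X;k)\cong \Ho_d(G,H;k).$$
\end{theorem}

\begin{proof}
Shapiro's lemma gives $\Ho_i(G;I\otimes k)\cong \Ho_{i+1}(G,H;k)$. By Proposition \ref{splitting}, the group $\Ho^Q_i(X;I\otimes k)$ is $\Ho^Q_{i+1}(X;k)$ for $i\ge1$. It vanishes for $i=0$, because $\Ho^Q_1(X)=\ZZ$. By Proposition \ref{comparison}, the graded groups $\Ho_*(G;I\otimes k)$ and $\Ho^Q_*(X;I\otimes k)$ have the same first non-zero degree and agree in that degree.
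\end{proof}

A subgroup $H$ of a finite group $G$ \emph{controls $p$-fusion} if its index is prime to $p$, and $g\in C_G(P)H$ whenever $P$ and $g^{-1}Pg$ are $p$-subgroups of $H$. Mislin \cite{Mislin} proved that this holds if and only if the restriction $\Ho^*(G;\FF_p)\to \Ho^*(H;\FF_p)$ is an isomorphism.

\begin{theorem}\label{primes}
Let $X$ be a finite connected quandle, $G=\Inn(X)$, $H$ a point stabiliser and $p$ a prime. The following are equivalent.
\begin{enumerate}
\item No group $\Ho^Q_i(X)$ has $p$-torsion.
\item $H$ controls $p$-fusion in $G$.
\item For every $p$-subgroup $P\le G$, the fixed set $X^P$ is non-empty and $C_G(P)$ acts transitively on it.
\end{enumerate}
In particular, every prime dividing $|X|$ occurs in the torsion.
\end{theorem}

\begin{proof}
Theorem \ref{hurewicz} with $k=\QQ$ shows that $\Ho^Q_i(X)$ is finite for $i\ge2$. Hence (1) says that $\Ho^Q_i(X;\FF_p)=0$ for all $i\ge2$. By the same theorem, this means that $\Ho_*(G,H;\FF_p)=0$, which is (2) by Mislin's theorem.
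\par
Let $H$ be the stabiliser of $x_0$. Then $x_0g^{-1}\in X^P$ exactly when $g^{-1}Pg\le H$. So all the sets $X^P$ are non-empty if and only if $H$ contains a Sylow $p$-subgroup. For $P\le H$, the point $x_0g^{-1}$ lies in $x_0C_G(P)$ if and only if $g\in C_G(P)H$. Thus (2) and (3) are equivalent.
\end{proof}

\begin{example}
Let $T_n$ be the quandle of transpositions in the symmetric group $\Sym_n$, with $n\ge4$. Its torsion primes are exactly the prime divisors of $n(n-1)$. Indeed, an odd prime dividing $n(n-1)$ divides $|T_n|$, and for $p=2$ condition (3) fails at $P=\langle(12)\rangle$. For any other prime, $P$ fixes at least two letters and $T_n^P$ consists of the transpositions of the fixed letters, so (3) holds.
\end{example}
\medskip

\section{From rack spaces to James constructions}\label{sec-james}

Let $F$ be a non-empty space. Let $J$ be the free topological monoid on the pointed space $\Sigma F_+=([0,1]\times F)/(\{0,1\}\times F)$. By \cite{James}, $J\simeq\Omega\Sigma^2F_+$, and over a field $\Ho_*(J)$ is the tensor algebra on $\Ho_{*-1}(F)$. When $F$ is discrete, $J$ is the rack space of the trivial quandle on $F$ \cite{FRS2}.
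\par

Let $\psi\colon B(X;X)\to F$ be any map. For $w=(t_1,x_1,\dots,t_n,x_n)$, let $w_i$ be the word left after deleting the first $i$ pairs. Define
$$\Psi\colon BX\to J,\qquad \Psi(w)=[t_1,\psi(x_1;w_1)]\,[t_2,\psi(x_2;w_2)]\cdots[t_n,\psi(x_n;w_n)].$$
This respects the identifications in $BX$. Indeed, if $t_j$ is $0$ or $1$, then the $j$-th letter is the unit. For $i<j$ the identification does not change the point $(x_i;w_i)$ of $B(X;X)$, and for $i>j$ it does not involve $(x_i;w_i)$.

\begin{proposition}\label{james}
If $(\psi,\pi)\colon B(X;X)\to F\times BX$ is an $r$-equivalence, then $\Psi$ is an $(r+1)$-equivalence. The same holds with coefficients in any subring of $\QQ$.
\end{proposition}

\begin{proof}
Define $a'\colon S^1\times F\times J\to J$ by $a'(t,f,v)=[t,f]v$. Then $u\mapsto a'_*([S^1]\times u)$ is an isomorphism $\Ho_n(F\times J)\cong \Ho_{n+1}(J)$ for $n\ge0$. Over a field this restates that $\Ho_*(J)$ is a tensor algebra. It follows integrally because it is induced by a map of free chain complexes.
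\par
Put $\chi=(\id\times\Psi)(\psi,\pi)\colon B(X;X)\to F\times J$. By definition, $\Psi a=a'(\id\times\chi)$. In view of \eqref{shift}, the map $\Psi_*$ in degree $n+1$ is therefore identified with $\chi_*$ in degree $n$. Now $\Psi$ is bijective on $\Ho_0$. If $\Psi$ is a $j$-equivalence with $j\le r$, then so is $\chi$ by the K\"unneth theorem, and hence $\Psi$ is a $(j+1)$-equivalence. Induction on $j$ finishes the proof.
\end{proof}

The hypothesis of the following criterion involves only the homology of $G$ and of its point stabilisers.

\begin{theorem}\label{recognition}
Let $\varphi\colon X_{hG}\to F$ be a map such that
$$(\varphi,\pi)\colon X_{hG}\to F\times BG$$
is an $r$-equivalence. Then the following hold.
\begin{enumerate}
\item The map $\Psi\colon BX\to\Omega\Sigma^2F_+$ defined by $\psi=\varphi q$ is an $(r+1)$-equivalence.
\item $\Ho^Q_i(X)\cong \Ho_i(S^1\times\Omega\Sigma^2F)$ for $i\le r$.
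\end{enumerate}
\end{theorem}

\begin{proof}
Regard $\varphi$ as a $G$-map $\widetilde X\to F$, with $G$ acting trivially on $F$. The induced map $\widetilde X_{hG}\to F\times BG$ is equivalent to $(\varphi,\pi)$. So the mapping cone $M$ of $C_*(\widetilde X)\to C_*(F)$ has $\Ho_i(G;M)=0$ for $i\le r$. By Proposition \ref{comparison},
\begin{equation}\label{untwist}
C^W_*\big(X;C_*(\widetilde X)\big)\to C_*(F)\otimes C^W_*(X)
\end{equation}
is an $r$-equivalence. For $W=R$, it follows from \eqref{bundle-homology} that $B(\widetilde X;X)\to F\times BX$ is an $r$-equivalence. Its composite with $s$ is $(\varphi q,\pi)$, so Proposition \ref{james} gives (1).
\par

For (2), write $C=C^Q_*(X)$. Both sides of \eqref{untwist} surject compatibly onto $C$, so the map between the kernels is also an $r$-equivalence. The first kernel is chain homotopy equivalent to $C^Q_*(X;I)$. The second is $\widetilde C_*(F)\otimes C$, where $\widetilde C_*(F)$ is the kernel of $C_*(F)\to\ZZ$. Put $V=\widetilde C_*(F)[1]$. Proposition \ref{splitting} now gives an $(r+1)$-equivalence
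$$C\to L\oplus(V\otimes C).$$
Substituting this map into itself gives, for every $l$, an $(r+1)$-equivalence
$$C\to\bigoplus_{j<l}(V^{\otimes j}\otimes L)\ \oplus\ (V^{\otimes l}\otimes C).$$
The last summand vanishes below degree $l$. Hence
\begin{equation}\label{tensor-formula}
\Ho^Q_i(X)\cong\bigoplus_{j\ge0}\Ho_i(V^{\otimes j}\otimes L)\qquad(i\le r).
\end{equation}
By the James splitting, the right side is $\Ho_i(S^1\times\Omega\Sigma^2F)$.
\end{proof}

If $F$ has Poincar\'e series $P(t)$ over a field, then the series of $S^1\times\Omega\Sigma^2F$ is
\begin{equation}\label{series}
\frac{1+t}{1-t\,(P(t)-1)}.
\end{equation}
\medskip

\section{Stable homology of conjugation quandles}\label{sec-stable}

Let $G_0=1,G_1,G_2,\dots$ be groups with injective homomorphisms $\oplus\colon G_n\times G_l\to G_{n+l}$ that make $\cS=\coprod_nG_n$ a symmetric strict monoidal groupoid. We call the union $G$ of the $G_n$ along $g\mapsto g\oplus1$ a \emph{stable group}. Examples are the group $\Sym_\infty$ of finitary permutations, the group $\GL(A)$ for any unital ring $A$, the infinite symplectic groups, and the union of the automorphism groups of the free groups.
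\par

Let $X\subseteq G$ be a union of conjugacy classes that generates $G$, augmented by the inclusion, and put $X_n=X\cap G_n$. Form the following category. Its objects are the pairs $(n,x)$ with $x\in X_n$. A morphism $(n,x)\to(n+l,x')$ is a coset $g(1\oplus G_l)$ in $G_{n+l}$ such that
$$g(x\oplus1)g^{-1}=x'.$$
The composite of $g$ followed by $g'$ is $g'(g\oplus1)$. Let $F(X)$ be the classifying space of this category. Its components correspond to the conjugacy classes in $X$.
\par

Let $\cX$ be the subgroupoid of morphisms with $l=0$. Its classifying space is $\coprod_n(X_n)_{hG_n}$. The groupoid $\cS$ acts on $\cX$ by $(n,x)\oplus l=(n+l,x\oplus1)$, and the category above is Quillen's category $\langle\cS,\cX\rangle$. We use two results of Quillen on the localisation $\cS^{-1}\cX=\langle\cS,\cS\times\cX\rangle$, proved in \cite[pp.~221--223]{Grayson}. Their hypotheses hold here because $\cS$ and $\cX$ are groupoids and $\oplus$ is injective.
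\begin{enumerate}
\item[(a)] $\Ho_*(\cS^{-1}\cX)$ is obtained from $\Ho_*(\cX)$ by inverting the translation $\sigma$ by the object $1$, and likewise for $\cS^{-1}\cS$.
\item[(b)] For every object of $\cX$, adding that object gives a homotopy fibration $\cS^{-1}\cS\to\cS^{-1}\cX\to\langle\cS,\cX\rangle$.
\end{enumerate}

\begin{proposition}\label{stable-splitting}
There is a map $\varphi\colon X_{hG}\to F(X)$ such that $(\varphi,\pi)\colon X_{hG}\to F(X)\times BG$ is a homology isomorphism.
\end{proposition}

\begin{proof}
Let $\varphi_n\colon(X_n)_{hG_n}\to F(X)$ be the inclusion. The morphisms $(n,x)\to(n+1,x\oplus1)$ given by the identity coset form a natural transformation. They give a homotopy from $\varphi_n$ to the restriction of $\varphi_{n+1}$. Since $X_{hG}$ is equivalent to the telescope of the spaces $(X_n)_{hG_n}$, we obtain a map $\varphi$.
\par

The forgetful functor $\cX\to\cS$, $(n,x)\mapsto n$, commutes with the action of $\cS$. It yields a functor
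$$\cS^{-1}\cX\to\langle\cS,\cX\rangle\times\cS^{-1}\cS$$
over $\langle\cS,\cX\rangle$. By (b), the induced map of homotopy fibres over $(n,x)$ is translation by $n$ on $\cS^{-1}\cS$, which is a homotopy equivalence. So the functor is a homotopy equivalence. It commutes with $\sigma$ up to homotopy, where $\sigma$ acts on the target through the second factor. By (a), the map
\begin{equation}\label{localised}
\Ho_*(\cX)[\sigma^{-1}]\to \Ho_*\big(F(X)\times B\cS\big)[\sigma^{-1}]
\end{equation}
is an isomorphism. Both sides are graded by the rank $n$, with $\sigma$ of rank one. The part of rank zero is the direct limit of the maps
$$(\varphi_n,\pi)_*\colon \Ho_*\big((X_n)_{hG_n}\big)\to \Ho_*\big(F(X)\times BG_n\big),$$
and this limit is $(\varphi,\pi)_*$.
\end{proof}

Theorem \ref{recognition} with $r=\infty$ now gives the main result.

\begin{theorem}\label{stable-theorem}
Let $G$ be a stable group and $X$ a union of conjugacy classes that generates $G$. Then there is an integral homology isomorphism
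$$\Psi\colon BX\to\Omega\Sigma^2F(X)_+,$$
and $\Ho^Q_*(X)\cong \Ho_*\big(S^1\times\Omega\Sigma^2F(X)\big)$.
\end{theorem}

Since $\Psi$ is a map of spaces, it also determines the cup products and the Steenrod operations in rack cohomology.

\begin{corollary}\label{loday}
Let $A$ be a unital ring, $X=\Conj(\GL(A))$ and $\FF$ a field. Then
$$\Ho^R_*(X;\FF)\cong\bigoplus_{j\ge0}\big(\Ho_*(F(X);\FF)[1]\big)^{\otimes j}.$$
\end{corollary}

\begin{remark}
In Corollary \ref{loday} the space $X_{hG}$ is equivalent to the free loop space of $B\GL(A)$. By Proposition \ref{stable-splitting}, its homology is $\Ho_*(F(X))\otimes \Ho_*(\GL(A))$. In characteristic zero, Hochschild homology is in the same way the factor complementary to $\Ho_*(\mathfrak{gl}(A))$ in the homology of $\mathfrak{gl}(A)$ with adjoint coefficients \cite[Chapter 10]{LodayBook}. So $\Ho_*(F(X))$ takes the place that Hochschild homology has in the Loday--Cuvier theorem.
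\end{remark}
\medskip

\section{Symmetric groups and mapping class groups}\label{sec-examples}

In the families below, $F$ is elementary, and homological stability for groups gives a range of degrees at each finite stage. We use repeatedly that a map of fibrations over a common base is an $r$-equivalence if it is one on every fibre. This follows from the relative Serre spectral sequence.
\par

The \emph{reduced type} $\lambda$ of a permutation records the number $\lambda_j$ of its $j$-cycles for each $j\ge2$. Put
$$|\lambda|=\sum_{j\ge2}j\lambda_j,\qquad C_\lambda=\prod_{j\ge2}(\ZZ/j)\wr\Sym_{\lambda_j}.$$

\begin{theorem}\label{symmetric}
Let $\mathcal{T}$ be a set of reduced types, let $X\subseteq\Conj_m(\Sym_n)$ consist of the permutations of these types, and suppose that $x^m\ne1$ for some $x\in X$. Put $F=\coprod_{\lambda\in\mathcal{T}}BC_\lambda$. Then
$$\Ho^R_i(X)\cong \Ho_i(\Omega\Sigma^2F_+),\qquad \Ho^Q_i(X)\cong \Ho_i(S^1\times\Omega\Sigma^2F)$$
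in each of the following cases.
\begin{enumerate}
\item $n=\infty$ and $i$ is arbitrary.
\item $|\lambda|\le b$ for all $\lambda\in\mathcal{T}$, $n\ge\max(5,b+2)$ and $3i\le n-b-2$.
\end{enumerate}
If some $x^m$ is an odd permutation, the last inequality can be replaced by $2i\le n-b$. In particular, the homology of $\Conj_m(\Sym_\infty)$ is the same for all $m\neq0$.
\end{theorem}

\begin{proof}
Augment $X$ by $\eps(x)=x^m$. The group $G$ generated by $\eps(X)$ is a non-trivial normal subgroup of $\Sym_n$, so it is $\Sym_n$ or the alternating group $\Alt_n$. An element $x$ of type $\lambda$ has centraliser $C_\lambda\times\Sym_{n-|\lambda|}$, and the second factor contains a transposition. Hence the elements of type $\lambda$ form one $G$-orbit, and the stabiliser $G_x$ surjects onto $C_\lambda$ with kernel $G\cap\Sym_{n-|\lambda|}$. These surjections define $\varphi\colon X_{hG}\to F$. On the fibres over $BC_\lambda$, the map $(\varphi,\pi)$ is
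$$B(G\cap\Sym_{n-|\lambda|})\to BG.$$
Nakaoka \cite{Nakaoka} proved that $\Ho_i(\Sym_{l+1},\Sym_l)=0$ for $2i\le l$. Palmer's theorem \cite{Palmer}, applied to Euclidean spaces of large dimension, gives $\Ho_i(\Alt_{l+1},\Alt_l)=0$ for $3i\le l-2$. So the map of fibres is an $i$-equivalence in the stated ranges. Passing to the limit shows that it is a homology isomorphism for $n=\infty$. Now apply Theorem \ref{recognition}.
\end{proof}

\begin{corollary}\label{fibonacci}
Let $i\ge2$, and let $f_j$ be the Fibonacci numbers.
\begin{enumerate}
\item If $n\ge2i+2$, then $\Ho^Q_i(T_n)\cong(\ZZ/2)^{f_{i-1}}$.
\item Let $\zeta\ne1$ generate the multiplicative group of a finite field $\FF$, and let $X$ be the conjugacy class of $\operatorname{diag}(\zeta,1,\dots,1)$ in $\GL_n(\FF)$. If $n>i$, then $\Ho^Q_i(X)\cong(\FF^\times)^{f_{i-1}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Theorem \ref{symmetric} applies with $F=B(\ZZ/2)$. In (2), the class generates $\GL_n(\FF)$, and the stabiliser is $\FF^\times\times\GL_{n-1}(\FF)$. A theorem of Quillen \cite[Theorem A]{SW} gives $\Ho_j(\GL_n(\FF),\GL_{n-1}(\FF))=0$ for $j<n$ when $\FF\neq\FF_2$. So Theorem \ref{recognition} applies with $F=B\FF^\times$ and $r=n-1$.
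\par

In both cases $F=B(\ZZ/e)$ with $e\ge2$. By \eqref{tensor-formula} and the K\"unneth theorem, $\Ho_j(S^1\times\Omega\Sigma^2F)$ has the form $(\ZZ/e)^{b_j}$ for $j\ge2$. Modulo a prime dividing $e$, we have $P(t)=1/(1-t)$, and \eqref{series} equals $(1+t)(1+\sum b_jt^j)$. Therefore $\sum b_jt^j=t^2/(1-t-t^2)$.
\end{proof}

Let $S_{g,b}$ be a compact oriented surface of genus $g$ with $b$ boundary circles. Let $\Mod_{g,b}$ be its mapping class group, with the boundary fixed pointwise. The \emph{Dehn quandle} $D_g$ is the set of isotopy classes of unoriented non-separating simple closed curves on $S_{g,0}$. The product $x*y$ is the image of $x$ under the Dehn twist about $y$.

\begin{theorem}\label{dehn}
For $g\ge2$ and $3i\le2g-1$,
$$\Ho^R_i(D_g)\cong \Ho_i\big(\Omega\Sigma^2BO(2)_+\big),\qquad \Ho^Q_i(D_g)\cong \Ho_i\big(S^1\times\Omega\Sigma^2BO(2)\big).$$
\end{theorem}

\begin{proof}
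Put $X=D_g$, $S=S_{g,0}$ and $G=\Mod_{g,0}$. Let $f\in G$ act by $x\mapsto f^{-1}(x)$, and let $\eps(y)$ be the inverse of the twist about $y$. The action is transitive, and these twists generate $G$.
\par

The components of $\Diff^+(S)$ are contractible, and so are the components of the space of unparametrised non-separating simple closed curves \cite{EE,Gramain}. Hence $X_{hG}\simeq B\Diff^+(S,\ell)$, where $\Diff^+(S,\ell)$ is the setwise stabiliser of one such curve $\ell$. Restriction to $\ell$ is a surjective fibration
$$\Diff^+(S,\ell)\to\Diff(\ell)\simeq O(2).$$
Its kernel is homotopy equivalent to the group of diffeomorphisms fixing an annular neighbourhood of $\ell$, and hence to $\Mod_{g-1,2}$. We obtain a homotopy fibration
$$B\Mod_{g-1,2}\to X_{hG}\xrightarrow{\ \varphi\ }BO(2).$$

On the fibres over $BO(2)$, the map $(\varphi,\pi)$ is induced by gluing the annulus back. We may glue a pair of pants first and a disc afterwards, so this map factors as
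$$\Mod_{g-1,2}\to\Mod_{g,1}\to\Mod_{g,0}.$$
We use Harer's stability theorem \cite{Harer} with the ranges in \cite[Theorems 1.1 and 1.2]{Wahl}. The first map is surjective on $\Ho_j$ for $3j\le2g-1$ and bijective for $3j\le2g-4$. The second is bijective for $3j\le2g$. So Theorem \ref{recognition} applies with $r=\lfloor(2g-1)/3\rfloor$.
\end{proof}

Since $\Ho_1(BO(2))=\Ho_2(BO(2))=\ZZ/2$, and $\Ho^*(BO(2);\QQ)$ is polynomial on a class of degree four, we get the following values. The first agrees with the calculation in large genus in \cite{NosakaCentral}.

\begin{corollary}
We have $\Ho^Q_2(D_g)\cong\ZZ/2$ for $g\ge4$ and $\Ho^Q_3(D_g)\cong(\ZZ/2)^2$ for $g\ge5$. For $3i\le2g-1$, the rank of $\Ho^Q_i(D_g)$ is the coefficient of $t^i$ in
$$\frac{(1+t)(1-t^4)}{1-t^4-t^5}.$$
\end{corollary}
\medskip

\section{Quandles of finite type and core quandles}\label{sec-type}

In this section we assume that $\eps(x)^m=1$ for some $m\ge1$ and all $x\in X$. A quandle has such an augmentation exactly when its type divides $m$, that is, when $S_x^m=\id$ for all $x$. For core quandles one can take $m=2$.
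\par

Let $k$ be a subring of $\QQ$ containing $1/m$. Then $\Ho_1(G;k)=0$. By attaching 2-cells and 3-cells to $BG$ and then localising, we obtain a $k$-homology isomorphism
$$\kappa\colon BG\to K,$$
where $K$ is simply connected and its homotopy groups are $k$-modules. Let $F$ be the homotopy fibre of $\kappa\pi\colon X_{hG}\to K$.
\par

Nosaka \cite{NosakaType} showed that $m$ annihilates $c_*$ in positive degrees. We need a statement of this kind about the map itself.

\begin{lemma}\label{null}
The map $\kappa c\colon BX\to K$ is null-homotopic.
\end{lemma}

\begin{proof}
Let $\iota_x\colon E(\ZZ/m)\to EG$ be induced by $1\mapsto\eps(x)$. The formula $(u,[x,e])\mapsto G\iota_x(u)e$ defines a map
$$\bar\tau\colon B(\ZZ/m)\times X_{hG}\to BG.$$
It restricts to $\tau$ over the generating circle and to $\pi$ over the base point. The pair $(B(\ZZ/m)\times X_{hG},X_{hG})$ has no cohomology with coefficients in a $k$-module. By obstruction theory, $\kappa\bar\tau$ is homotopic relative to $X_{hG}$ to the map $(u,z)\mapsto\kappa\pi(z)$. This gives a continuous family of paths $\omega(t,z)$ from $\kappa\tau(t,z)$ to $\kappa\pi(z)$, which are constant when $t$ is $0$ or $1$.
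\par

Let $w=(t_1,x_1,\dots,t_n,x_n)$. By \eqref{identities}, the path $\omega(t_i,q(x_i;w_i))$ runs from $\kappa c(w_{i-1})$ to $\kappa c(w_i)$. Give it length $t_i(1-t_i)$, and concatenate these Moore paths for $i=1,\dots,n$. The result joins $\kappa c(w)$ to the base point and depends continuously on $w$. It respects the identifications in $BX$ for the same reason that $\Psi$ does.
\end{proof}

\begin{theorem}\label{tame}
There is a $k$-homology isomorphism $BX\to\Omega\Sigma^2F_+$. For every field $\FF$ that is a $k$-algebra,
$$\Ho^Q_*(X;\FF)\cong \Ho_*(S^1\times\Omega\Sigma^2F;\FF).$$
\end{theorem}

\begin{proof}
Let $Z$ be the homotopy pullback of $EG\to K\leftarrow X_{hG}$, with $g\in G$ acting by $e\mapsto g^{-1}e$ on $EG$. Then $Z\simeq F$. Constant paths give a map of free $G$-spaces $\widetilde X\to Z$. On orbit spaces it is a section of the fibration $Z/G\to X_{hG}$, whose fibre is the homotopy fibre of $\kappa$. That fibre is $k$-acyclic, since $\kappa$ is a $k$-homology isomorphism and $K$ is simply connected. So the section is a $k$-homology isomorphism. By Proposition \ref{comparison},
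\begin{equation}\label{tame-comparison}
C^W_*\big(X;C_*(\widetilde X;k)\big)\to C^W_*\big(X;C_*(Z;k)\big)
\end{equation}
is a quasi-isomorphism.
\par

Up to fibre homotopy equivalence, $B(Z;X)\to BX$ is the pullback along $\kappa c$ of the homotopy fibration $F\to X_{hG}\to K$. By Lemma \ref{null}, it is equivalent to $F\times BX$ over $BX$. Hence \eqref{tame-comparison} with $W=R$ gives a $k$-homology isomorphism $(\psi,\pi)\colon B(X;X)\to F\times BX$. Proposition \ref{james} proves the first assertion.
\par

Now take coefficients in $\FF$. The group $G$ acts trivially on $\Ho_*(Z)$, because $K$ is simply connected. Filtering by the number of entries from $X$ gives spectral sequences
$$E^2=\widetilde{\Ho}_*(F)\otimes \Ho^W_*(X)\ \Longrightarrow\ \Ho^W_*\big(X;\widetilde C_*(Z)\big).$$
For $W=R$, the $E^2$ term injects into that of the Serre spectral sequence of the trivial fibration $B(Z;X)\to BX$. So this spectral sequence collapses. Its $E^2$ term surjects onto the one for $W=Q$, since $C^R_*(X)\to C^Q_*(X)$ splits \cite{LN}. So that one collapses too. Together with \eqref{tame-comparison} and Proposition \ref{splitting}, this gives
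$$\Ho^Q_*(X)\cong \Ho_*(S^1)\oplus\big(\widetilde{\Ho}_*(F)[1]\otimes \Ho^Q_*(X)\big).$$
Iterating this isomorphism proves the second assertion.
\end{proof}

Here are two families in which $F$ can be computed. The prime $p$ may divide the order of the stabiliser in the first, and always does in the second.

\begin{corollary}\label{delayed}
Let $p$ be an odd prime, and let $X$ and $d$ be as in one of the following cases.
\begin{enumerate}
\item $X=T_n$, where $3\le n<p^2$ and $p\mid n(n-1)$, and $d=2(p-1)\lfloor n/p\rfloor$.
\item $X=\Core(E)$, where $E$ is a finite perfect group with a non-trivial cyclic Sylow $p$-subgroup $U$, and $d=4\,|N_E(U):C_E(U)|$.
\end{enumerate}
If $b_i$ is the number of cyclic summands of the $p$-primary torsion of $\Ho^Q_i(X)$, then
$$\sum_ib_it^i=\frac{t^{d-1}+t^d}{1-t^{d-2}-t^{d-1}-t^d}.$$
\end{corollary}

\begin{proof}
Take $m=2$ and $k=\ZZ_{(p)}$, and use cohomology with coefficients in $\FF_p$. For even $j$, let $R_j$ be the free graded commutative algebra on two generators of degrees $j$ and $j-1$. We first choose a transitive augmentation, with stabiliser $H$, for which
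\begin{equation}\label{ring-splitting}
\Ho^*(G)\cong \Ho^*(H)\otimes R_d
\end{equation}
and restriction is the projection onto $\Ho^*(H)$. Recall that the cohomology of a finite group with an abelian Sylow $p$-subgroup is the ring of invariants of the normaliser in the cohomology of that subgroup.
\par

In (1), take $G=\Sym_n$ and $H=\Sym_2\times\Sym_{n-2}$, and put $l=\lfloor n/p\rfloor<p$. Then $\Ho^*(G)$ is the ring of $\Sym_l$-invariants in $R_{2p-2}^{\otimes l}$. By Solomon's theorem \cite{Solomon}, which is valid here since $p\nmid l!$, this ring is free on the elementary symmetric functions $e_1,\dots,e_l$ of the even generators and on their formal differentials. Since $\lfloor(n-2)/p\rfloor=l-1$, restriction to $H$ divides out $e_l$ and its differential. This is \eqref{ring-splitting}.
\par

In (2), let $G=E\wr\ZZ/2$ act on $E$, with $(u,v)$ acting by $x\mapsto u^{-1}xv$ and the swap acting by inversion. The stabiliser of $1$ is $H=E\times\ZZ/2$, with $E$ diagonal. Let $\eps(1)$ be the swap. Its conjugates generate $G$ because $E$ is perfect, and they induce the core operation. We have $\Ho^*(E)=R_{d/2}$. Using sums and differences of generators, write $\Ho^*(E\times E)=R_{d/2}\otimes R_{d/2}$. The swap fixes the first factor, which restricts isomorphically to the diagonal. It negates the generators of the second factor, and these restrict to zero. The invariants of the second factor form $R_d$, which gives \eqref{ring-splitting}.
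\par

The Eilenberg--Moore spectral sequence of $F\to BH\to K$ now has $E_2=\Tor_{R_d}(\FF_p,\FF_p)$. In each homological degree $j\ge1$ it has two basis elements, of total degrees $j(d-2)$ and $j(d-2)+1$. Differentials lower the homological degree and raise the total degree, so they vanish. Hence
$$P(t)=\frac{1+t^{d-1}}{1-t^{d-2}}.$$
The groups $\Ho^Q_i(X)$ are finite for $i\ge2$. So Theorem \ref{tame} shows that \eqref{series} equals $(1+t)(1+\sum b_it^i)$, and the formula follows.
\end{proof}

For $n=p=3$ the series reduces to $t^3/(1-t-t^3)$. This is the delayed Fibonacci sequence of \cite{NP,Clauwens,NosakaPrime} for the dihedral quandle $T_3$.
\medskip

\section{Kernel and image of the map $\Gamma$}\label{sec-gamma}

Let $X=\Conj(G)$, augmented by the identity map. The map $c$ sends the square $(x,y)$ to the bar chain $[x|y]-[y|y^{-1}xy]$. So, for a trivial module $A$, the map $c^*$ in degree two is the homomorphism
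$$\Gamma\colon \Ho^2(G;A)\to \Ho^2_Q(X;A)$$
of \cite{CJKLS,BS}, followed by the split injection into rack cohomology. We therefore regard $c^*$ as the extension of $\Gamma$ to all degrees. Define
$$\Delta\colon \Ho_i(X_{hG})\to \Ho_{i+1}(G),\qquad\Delta(u)=\tau_*([S^1]\times u).$$
By \eqref{identities}, the isomorphism \eqref{shift} identifies $c_*$ with $\Delta q_*$.
\par

Let $M_0(G)\le \Ho_2(G)$ be generated by the classes of the tori given by commuting pairs. For the related role of the Bogomolov multiplier in second quandle homology, see \cite{Maassarani}.

\begin{proposition}
For any group $G$, the kernel of $\Gamma$ consists of the classes that vanish on $M_0(G)$. The image is isomorphic to the group of homomorphisms $M_0(G)\to A$ that extend to $\Ho_2(G)$. In particular, for finite $G$ and $A=\QQ/\ZZ$, the kernel is the Bogomolov multiplier.
\end{proposition}

\begin{proof}
The map $c$ is surjective on fundamental groups, and $q$ is its pullback along a covering. So $q_*$ is surjective on $\Ho_1$. Now $\Ho_1(X_{hG})$ is generated by elements $g$ of centralisers $C_G(x)$, and $\Delta$ sends such an element to the torus of the pair $(x,g)$. Thus $c_*\Ho_2(BX)=M_0(G)$. Since $\Ho_1(BX)$ is free, $\Ho^2(BX;A)=\Hom(\Ho_2(BX),A)$. Both assertions follow from the universal coefficient theorem for $G$.
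\end{proof}

Now let $G$ be a stable group, and take coefficients in a field. The sum $\oplus$ makes $\Ho_*(G)$ an algebra. For $f\in \Ho_i(F(X))$, let $\bar f\in \Ho_i(X_{hG})$ be the class with $(\varphi,\pi)_*\bar f=f\otimes1$, and put $\beta(f)=\Delta(\bar f)\in \Ho_{i+1}(G)$.

\begin{theorem}
Identify $\Ho^R_*(X)$ with the tensor algebra on $\Ho_*(F(X))[1]$ by $\Psi_*$. Then
$$c_*(f_1\otimes\dots\otimes f_j)=\beta(f_1)\cdots\beta(f_j).$$
Hence the kernel of $c^*$ is the annihilator of the subalgebra generated by the image of $\beta$, and the image of $c^*$ is the graded dual of that subalgebra.
\end{theorem}

\begin{proof}
The action of $\cS$ on $\cX$ makes $\Ho_*(X_{hG})$ a right $\Ho_*(G)$-module. The morphisms $(n,x)\to(n,x)\oplus l$ in $\langle\cS,\cX\rangle$ are natural in both variables. So \eqref{localised} is a module map, and hence so is $(\varphi,\pi)_*$. The formula for $\tau$ gives $\tau(t,z\oplus b)=\tau(t,z)\oplus b$ for $z\in(X_n)_{hG_n}$ and $b\in BG_l$. So $\Delta$ is a module map too.
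\par

Let $u\in \Ho_*(BX)$. By the proof of Proposition \ref{james}, the element $f\otimes u$ of the tensor algebra corresponds under \eqref{shift} to the class $v$ with $(\varphi q,\pi)_*v=f\otimes u$. By \eqref{identities}, we have $(\varphi,\pi)_*q_*v=f\otimes c_*u$, so $q_*v=\bar f\cdot c_*u$. Therefore
$$c_*(f\otimes u)=\Delta q_*v=\beta(f)\,c_*u.$$
The formula follows by induction, and the last assertion follows by duality.
\end{proof}

Outside the stable range, and at primes dividing the type, our results give only the first non-zero homology group of a connected quandle. They do not address the second homomorphism of \cite{BS}, which involves non-trivial quandle modules. The most basic remaining case is the following.

\begin{problem}
Compute the 2-primary part of $\Ho^Q_i(T_n)$ for $4\le n<2i+2$.
\end{problem}
\medskip

\end{document}
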